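\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\ze}{\zeta}\newcommand{\ka}{\kappa}
\newcommand{\ox}{\otimes}\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}\newcommand{\E}{\mathcal E}
\newcommand{\bH}{\overline H}\newcommand{\gr}{\mathrm{gr}}
\newcommand{\an}{\al^{(n)}}\newcommand{\ta}{\widetilde\al}\newcommand{\tg}{\widetilde\ga}

\title[Products of Greek letter elements]{Products of Greek letter elements within and beyond the Morava stabilizer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato and Shimomura detected four families of products with $\ga_t$ in the cohomology of the third Morava stabilizer algebra, for $p>5$ and $p\nmid t(t^2-1)$. We extend their theorem in two directions. First, we compute the image of the $n$-th Greek letter family in $H^*S(n)$ for all $n\ge3$ and $p>2n$, and obtain nontrivial products at every height. Second, we treat indices for which $\ga_t$ vanishes in $H^*S(3)$. In particular, $\al_1\ga_t$ is nontrivial whenever $p\nmid t+1$ and $p^2\nmid t(t-1)$.
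\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be the sphere spectrum localized at an odd prime $p$, and put $q=2p-2$. Miller, Ravenel and Wilson \cite{mrw} defined the Greek letter elements $\an_t$ $(t>0)$ in the Adams--Novikov $E_2$-term $E_2^n(S)$. For $n=1,2,3$ they are written $\al_t$, $\be_t$, $\ga_t$. One way to detect their products, which goes back to Oka and Shimomura \cite{os}, is to map them to the cohomology of the Morava stabilizer algebra $S(n)$.

Let $\xi\in\pi_*(S)$ be an element detected by $\al_1\be_{p^2/p^2}$. Such an element is due to R.~Cohen \cite{c}, and is expressed as $\langle\al_1,\al_1,\be_{p/p}^p\rangle$ in \cite{ks}. The main theorem of Kato and Shimomura \cite{ks} says that
\[
\al_1\ga_t,\qquad \be_2\ga_t,\qquad \xi\be_1\ga_t,\qquad \langle\be_1,p,\ga_t\rangle
\]
are nontrivial if $p>5$ and $p\nmid t(t^2-1)$, and that $p\nmid t(t-1)$ suffices for $\be_1\ga_t$ and the bracket. Further products detected by $H^*S(3)$ were found in \cite{gww} and \cite{wwzz}. This method cannot reach $t\equiv0,1\bmod p$, because $\ga_t$ then maps to zero. For small $t$, Lee \cite{lee} obtained longer products by other means.

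To speak of $\an_t$ in homotopy we need the following condition.
\begin{itemize}
\item[$(V_n)$] For $0\le k\le n$ there are cofiber sequences $\Sigma^{2p^k-2}V(k-1)\to V(k-1)\to V(k)$, with $V(-1)=S$, whose first maps induce $v_k$ in $BP$-homology.
\end{itemize}
It holds for $n=3$ and $p\ge7$ by Toda \cite{t}. Recent preprints establish it for $n=4$ and $p\ge11$ \cite{a}, and for every $n$ at suitable primes \cite{oai}. For $p\ge7$ it forces $p>2n$, by Nave \cite{n}. The elements $\an_t$ of the localized sphere $L_nS$ are studied in \cite{kss}. Put
\[
f(t)=t(t-1)\cdots(t-n+2).
\]

\begin{theorem}\label{main}
Let $n\ge3$ and $p>2n$, assume $(V_n)$, and let $p\nmid f(t)$. Then $\be_1^{n-2}\an_t$ has order $p$ in $\pi_*(S)$, and $\langle\be_1,p,\an_t\rangle$ does not contain zero. If also $p\nmid t+1$, then
\[
\al_1\be_1^{n-2}\an_t,\qquad \be_2\an_t\qquad\text{and, for $n\ne4$,}\qquad \xi\be_1^{n-2}\an_t
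\]
have order $p$. The corresponding classes in $E_2^*(S)$ are nonzero whether or not $(V_n)$ holds.
\end{theorem}

The case $n=3$ recovers the theorem of \cite{ks}. At that height we also obtain new values of $t$.

\begin{theorem}\label{three}
Let $p>5$.
\begin{enumerate}
\item[(a)] If $p\nmid t+1$ and $p^2\nmid t(t-1)$, then $\al_1\ga_t$ has order $p$ in $\pi_*(S)$.
\item[(b)] If $t=sp+1$ with $p\nmid s(s^2-1)(s+2)$, then $\langle\be_1,p,\ga_t\rangle$ contains an element of order $p$.
\end{enumerate}
These elements are detected in $E_2^4(S)$.
\end{theorem}

Some condition on $t$ is necessary, at least in the $E_2$-term. The following is a consequence of the computations in \cite[\S5]{mrw}; we include a proof.

\begin{proposition}\label{zero}
Let $n\ge3$ and $t=(sp-1)p^{(n-1)i}$ with $i\ge0$, $s\ge2$ and $p\nmid s$. Then $\al_1\an_t=0$ in $E_2^*(S)$.
\end{proposition}

We do not decide every value of $t$; Section 5 says what remains. Throughout, $n\ge3$ and $p>2n$.

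\section{Some products in $H^*S(n)$}

We use the Hopf algebroid $(BP_*,BP_*BP)$ with Hazewinkel's generators, and put $v_0=p$ and $I_k=(v_0,\dots,v_{k-1})$. For a comodule $M$, we write $H^*M$ for the cohomology of its cobar complex $\Omega^*M$. Thus $dv=\eta_R(v)-v$ for $v\in BP_*$, and $dx=1\ox x-\Delta x+x\ox1$ for $x\in BP_*BP$. Setting $v_n=1$ and the other $v_i$ equal to zero gives the Hopf algebra
\[
S(n)=\F_p[t_1,t_2,\dots]/(t_i^{p^n}-t_i)
\]
and ring maps $r\colon H^*(BP_*/I_k)\to H^*S(n)$ for $0\le k\le n$.

Let $C$ be the exterior algebra on generators $x_{ab}$ $(a,b\in\Z/n)$. For $1\le i\le n$, give $x_{a,a+i}$ filtration $i$ and put
\[
dx_{a,a+i}=-\sum_{0<j<i}x_{a,a+j}\,x_{a+j,a+i}.
\]
This is the cochain complex of Ravenel's Lie algebra $L(n,n)$, with $x_{a,a+i}$ corresponding to $t_i^{p^a}$.

\begin{theorem}[Ravenel {\cite[6.3.1--6.3.8]{r}}]\label{may}
For $n<p-1$, the Hopf algebra $S(n)$ has an increasing filtration, with $t_i^{p^a}$ in filtration $i$ for $i\le n$, whose associated graded is dual to the enveloping algebra of $L(n,n)$. It gives a multiplicative spectral sequence $H^*C\Rightarrow H^*S(n)$ whose differentials lower the filtration and preserve the internal degree.
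\end{theorem}

The \emph{symbol} of a cocycle is the element of $C$ obtained from its terms of top filtration, by discarding those which are not linear in every tensor factor and replacing $\ox$ by the exterior product. Symbols are multiplicative. The Frobenius automorphism of $S(n)$ raises all indices by one.

Regard $x_{ab}$ as an arrow from $a$ to $b$. The \emph{weight} of a monomial is the vector $(w_a)$, where $w_a$ is the number of arrows entering $a$ minus the number leaving $a$. The internal degree is $2\sum w_ap^a$ modulo $2(p^n-1)$. Since $|w_a|\le n-1$ and $p>2n$, the internal degree determines the weight. Hence Theorem \ref{may} gives:

\begin{lemma}\label{crit}
Let $u\in H^sS(n)$ have a symbol $z$ which is nonzero in $H^sC$. If no monomial in $C^{s-1}$ has the weight of $z$ and larger filtration, then $u\ne0$.
\end{lemma}

In particular this applies when $z$ is the product of all the $x_{ab}$, which we call the top class. We shall use the classes
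\begin{align*}
h_a&=[t_1^{p^a}],& g_a&=[(t_1\ox t_2+\tfrac12t_1^2\ox t_1^p)^{p^a}],\\
b_a&=[b(t_1^{p^a})],& k_a&=[(t_2\ox t_1^p+\tfrac12t_1\ox t_1^{2p})^{p^a}],
\end{align*}
where $b(x)=\sum_{0<i<p}\frac1p\binom pi x^i\ox x^{p-i}$ and powers are taken factorwise. The symbols of $h_a$, $g_a$, $k_a$ are $x_{a,a+1}$, $x_{a,a+1}x_{a,a+2}$, $x_{a,a+2}x_{a+1,a+2}$. By the formula
\[
\Delta t_{n+1}\equiv\sum_it_i\ox t_{n+1-i}^{p^i}-v_nb(t_1^{p^{n-1}})\mod I_n
\]
of \cite[4.3.15]{r}, the class $b_{a-1}$ has a representative with symbol
\[
B_a=\sum_{c\in\Z/n}x_{ac}\,x_{c,a+1}.
\]
Finally, $\ze\in H^1S(n)$ denotes the usual class with symbol $\sum_ax_{aa}$. It is represented by $\sum_at_n^{p^a}$ plus a polynomial in $t_1,\dots,t_{n-1}$ without constant term.

Put $K=x_{10}x_{20}\cdots x_{n-1,0}$. In Section 3 we construct classes $\ka$ and $\ell$ with symbols $K$ and $x_{00}K$.

\begin{theorem}\label{prod}
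Let $\ka$ and $\ell$ be classes with these symbols, and put
\[
\Pi=b_{n-1}^{\,n-2}\prod_{j=0}^{n-3}b_j^{\,n-2-j}.
\]
\begin{enumerate}
\item $\ze h_0\ell\,\Pi\ne0$ and $\ze\ka\, b_{n-1}\Pi\ne0$.
\item In the weight of $K$, the class $\ka$ spans $H^{n-1}S(n)$, and $\ell$, $\ze\ka$ span $H^nS(n)$.
\item $b_0\ka$, $h_1\ell$ and $h_1\ze\ka$ are linearly independent.
\item $k_0(\ell+\mu\ze\ka)\ne0$ for every $\mu\in\F_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take the indices in $\{0,\dots,n-1\}$. Let $M_a$ be the product of those $x_{bc}$ with $b\ne c$ for which $b<a$ or $c\le a$. Thus $M_0=\pm K$. Modulo the factors of $M_a$, we have
\[
B_a\equiv x_{a,a+1}(x_{a+1,a+1}-x_{aa})+\sum_{c>a+1}x_{ac}x_{c,a+1}\qquad(0\le a\le n-2).
\]
This is a sum of $n-1-a$ commuting elements of square zero, so
\begin{align*}
M_aB_a^{n-1-a}&=\pm(n-1-a)!\,M_{a+1}(x_{a+1,a+1}-x_{aa}),\\
x_{01}x_{00}M_0B_0^{n-2}&=\pm(n-2)!\,M_1x_{00}.
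\end{align*}
Up to signs and these factorials, the symbols of the two products are therefore $n-1$ and $n$ times the top class.

(2) A monomial with $w_0=n-1$ is divisible by $K$. So in this weight $C^{n-1}$ is spanned by $K$, and $C^n$ by the $x_{aa}K$. Now
\[
d\Big(\sum_a\lambda_ax_{aa}K\Big)=-\sum_{0<a<b<n}(\lambda_a-\lambda_b)x_{ab}x_{ba}K,
\]
so the cocycles are spanned by the symbols of $\ell$ and $\ze\ka$.

(3) The symbols $B_1K$, $x_{12}x_{00}K$ and $x_{12}\sum_ax_{aa}K$ have the same filtration and are linearly independent in $C^{n+1}$. The only monomial of $C^n$ in their weight is $x_{12}K$, a cocycle of smaller filtration. Apply Lemma \ref{crit}.

(4) Let $z$ be the symbol. We first construct a Lie algebra cycle on which $z$ is nonzero. Let $e_{ab}\in L(n,n)$ be dual to $x_{ab}$. The bracket of two of these is that of the matrix units if their filtrations add up to at most $n$, and is zero otherwise. For $2\le c<n$ put $y_c=[e_{02},e_{c0}]$, so that $y_2=e_{00}-e_{22}$ and $y_c=-e_{c2}$ for $c\ge3$. The only nonzero brackets among $e_{02}$, $e_{10}$ and the $e_{c0}$, $e_{1c}$, $y_c$ are
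\[
[e_{02},e_{c0}]=y_c\qquad\text{and}\qquad[e_{1c},e_{c0}]=e_{10}.
\]
In the exterior algebra on $L(n,n)$ put $Q=\sum_{c\ge2}e_{1c}y_c$ and $P=e_{10}\cdots e_{n-1,0}$. Write $P=e_{c0}P_c$, where $P_c$ is free of $e_{c0}$. The boundary satisfies $\partial(y\omega)=\mathrm{ad}_y\omega-y\,\partial\omega$. Since $\mathrm{ad}_{e_{1c}}P=0$ and $\mathrm{ad}_{e_{1c}}P_1=-P_c$, we find
\[
\partial(e_{02}QP)=Q\sum_{c\ge2}y_cP_c,\qquad \partial(Q^2P_1)=-2Q\sum_{c\ge2}y_cP_c.
\]
Thus $e_{02}QP+\frac12Q^2P_1$ is a cycle. The value of $z$ on it is $\pm1$, because $y_2$ has trace zero. Hence $z\ne0$ in $H^{n+2}C$.

Now take the indices in $\{1,\dots,n\}$, and call $x_{ab}$ forward if $a<b$ and backward otherwise. The filtration of a monomial is $\sum aw_a$ plus $n$ times its number of backward arrows. The monomials of $z$ have two backward arrows. Any monomial of the same weight has $w_n=n-2$ and $w_1=-2$. It therefore has at least $n-2$ forward arrows into $n$, and a forward arrow out of $1$ which does not end at $n$. If it lies in $C^{n+1}$, it has at most two backward arrows. So Lemma \ref{crit} applies.
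\end{proof}

\begin{lemma}\label{S3}
In $H^*S(3)$ we have $h_0g_1=0$. The classes $h_1g_0$, $h_0k_0$, $h_1b_0$, $h_1b_2$, $b_0g_2$ and their Frobenius translates are nonzero modulo $\ze$.
\end{lemma}

\begin{proof}
The symbol of $h_0g_1$ is $\pm d(x_{11}x_{12})$, of filtration $4$, and $C^3$ has nothing of smaller filtration in its weight. Both $h_1g_0$ and $h_0k_0$ have symbol $x_{01}x_{02}x_{12}$, in whose weight $C^2$ vanishes. The class $h_1b_0$ is a translate of $h_0b_2$, which is covered by Theorem \ref{prod}(1). Finally, the symbols of $\ze h_1b_2^2\ell$ and $\ze b_0^2b_2g_2$ are $\pm2$ and $\pm6$ times the top class.
\end{proof}

\section{Greek letter elements at height $n$}

Let $\de_k\colon H^s(BP_*/I_{k+1})\to H^{s+1}(BP_*/I_k)$ be the connecting map for multiplication by $v_k$, and let $\bar\de_k$ be its reduction modulo $v_k$. Put
\[
\ta_t=\de_1\cdots\de_{n-1}(v_n^t),\qquad \an_t=\de_0(\ta_t),\qquad\be_1'=\de_1(v_2).
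\]
The internal degree of $\ta_t$ is $wq$ with $w\equiv t-n+1\bmod p$.

We control $\de_0$ by an Adams operation. This is a cobar version of the familiar use of the center of the stabilizer group (see, for example, \cite{ghm}). Let $\psi$ be multiplication by $(1+p)^k$ in internal degree $2k$. If $F$ is the formal group law of $BP_*$, then $(1+p)^{-1}[1+p]_F(x)$ is a strict isomorphism from $F$ to $\psi_*F$. It is classified by a ring map $\chi\colon BP_*BP\to BP_*$ with $\chi\eta_L=1$ and $\chi\eta_R=\psi$. Embed $\Omega^sBP_*$ in $(BP_*\ox\mathbb Q)^{\ox(s+1)}$ and define
\[
\iota(a_0\ox\dots\ox a_s)=\sum_{i=0}^{s-1}(-1)^ia_0\ox\dots\ox a_i\psi(a_{i+1})\ox\psi(a_{i+2})\ox\dots\ox\psi(a_s).
\]
The existence of $\chi$ shows that $\iota$ preserves integral cochains. It is left $BP_*$-linear, and cancelling terms in pairs gives
\begin{equation}\label{htpy}
d\iota+\iota d=\psi-1.
\end{equation}
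Modulo $p$, it is the derivation of degree $-1$ extending $\chi$. So it acts on $H^*(BP_*/I_k)$ for $k\ge1$ and on $H^*S(n)$, commutes with $r$, and anticommutes with $\de_k$ for $k\ge1$. For degree reasons $\chi(t_i)\in I_k$ if $0<i<k$. Applying $\chi$ to $\eta_R(v_k)\equiv\sum v_it_{k-i}^{p^i}\bmod I_k^2$ then gives $\chi(t_k)\equiv-v_k\bmod I_k$. Consequently
\begin{equation}\label{iota}
\iota\ta_t=0,\quad\iota\be_1'=0,\quad\iota h_0=-v_1\quad\text{in }H^*(BP_*/p),\qquad\iota\ze=-n\quad\text{in }H^*S(n).
\end{equation}

\begin{lemma}\label{center}
Let $y\in H^{s,wq}(BP_*/p)$ satisfy $\iota y=0$.
\begin{enumerate}
\item $\iota\bar\de_0y=-wy$. In particular, $\de_0y\ne0$ if $y\ne0$ and $p\nmid w$.
\item If $\de_0y=0$ and $p$ divides $w$ exactly once, then $y$ lies in the image of $\bar\de_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift a cocycle for $y$ to an integral cochain $Y$, and write $dY=pZ$ and $\iota Y=pU+dW$. By \eqref{htpy}, $\iota Z+dU=\lambda Y$, where $\lambda=((1+p)^{(p-1)w}-1)/p$. This integer is congruent to $-w$ modulo $p$ and has the same $p$-adic valuation as $w$. This proves (1). In (2) we may choose $Y$ with $Z=0$. Then $U$ is a cocycle modulo $p$ whose Bockstein is a unit multiple of $y$.
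\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
We work modulo $I_{n-1}$, using $dv_{k+1}\equiv v_kt_1^{p^k}-v_k^pt_1\bmod I_k$. Say that $(t,j)$ lifts if $v_n^tt_1^{p^j}$ is the reduction modulo $v_{n-1}$ of a cocycle. Since
\[
d\big(v_n^{sp}-s\,v_{n-1}^pv_n^{sp-p-1}v_{n+1}\big)\equiv s\,v_{n-1}^pv_n^{sp-1}t_1\mod v_{n-1}^{p+1},
\]
the pair $(sp-1,0)$ lifts. If $\theta$ is a lift for $(t,j)$, then $\theta^p$ is one for $(pt,j+1)$. If moreover $j=n-2$ and $p\mid t$, then
\[
\theta^p-d(v_n^{pt+1})/v_{n-1}\equiv v_{n-1}^{p-1}v_n^{pt}t_1\mod v_{n-1}^p,
\]
so $(pt,0)$ lifts. By induction $\de_{n-1}(v_n^th_0)=0$ for the stated $t$. Hence $\ta_th_0=0$, and $\an_t\al_1=\de_0(\ta_th_0)=0$.
\end{proof}

The next formula is that of \cite{ks} when $n=3$. The monomial $x_{00}K$ is also familiar from the classical Adams spectral sequence \cite{wz}.

\begin{theorem}\label{formula}
There are classes $\ka,\ell\in H^*S(n)$ with symbols $K$ and $x_{00}K$ such that, for all $t>0$,
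\[
r(\ta_t)=f(t)\ka\qquad\text{and}\qquad r(\an_t)=f(t)\big((t+1)\ell-\ze\ka\big).
\]
\end{theorem}

\begin{proof}
Consider first the cobar complex of the unitriangular group, with coordinates $t_{ab}$ $(0\le a<b\le n)$ and coefficients in $\F_p[v_0,\dots,v_n]$. Here $t_{aa}=1$ and
\begin{equation}\label{lin}
\eta_R(v_b)=\sum_{a\le b}v_at_{ab},\qquad\Delta t_{ab}=\sum_{a\le c\le b}t_{ac}\ox t_{cb}.
\end{equation}
Write coefficients on the left. Let $D_k$ be the operation of applying $d$, setting $v_0,\dots,v_{k-1}$ equal to zero, and dividing by $v_k$. Put $\Phi=D_1\cdots D_{n-1}$. These operations commute with translation of $v_n$ by an indeterminate scalar. Therefore
\[
\Phi(v_n^t)=\sum_{i\ge n-1}\binom ti v_n^{t-i}c_i,
\]
where $c_i=\Phi(v_n^i)|_{v_n=0}$ is homogeneous of degree $i-n+1$ in $v_1,\dots,v_{n-1}$. Substituting $t_{b-a}^{p^a}$ for $t_{ab}$, define
\[
\ka=[c_{n-1}]/(n-1)!,\qquad\ell=[D_0\Phi(v_n^n)]/n!.
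\]
Both cocycles are homogeneous for the grading $\deg t_{ab}=b-a$, so their symbols can be computed in the Lie algebra complex. There $D_k$ sends $v_n^ix_{k+1,n}\cdots x_{n-1,n}$ to $i\,v_n^{i-1}x_{kn}\cdots x_{n-1,n}$. The symbols are thus $K$ and $x_{00}K$.

Put $\m=(v_1,\dots,v_{n-1})$. By \cite[\S4.3]{r}, the formulas \eqref{lin} with $a\ge1$ hold in $BP_*BP$ modulo $(p)+\m^p$. Each division by a $v_k$ loses one power of $\m$. So $\ta_t$ has a representative congruent to $\Phi(v_n^t)$ modulo $\m^{p-n+1}$, and this gives the first formula.

Fix integral lifts of $c_{n-1}$ and $c_n$ of the same form, and put $m=t-n+1$. The representative has an integral lift congruent modulo $I_n^2$ to $\binom t{n-1}Y_m$, where $Y_m=v_n^mc_{n-1}+\frac mnv_n^{m-1}c_n$ for $m\ge0$ and $Y_m=0$ otherwise. For $m\ge0$ we have
\[
dY_m\equiv v_n^m\,dc_{n-1}+m\,v_n^{m-1}\big(dv_n\ox c_{n-1}+\tfrac1n dc_n\big)\mod I_n^2.
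\]
With $v_0=p$, the two formulas \eqref{lin} hold modulo $I_n^2$ and modulo $I_n$ respectively. The expression in parentheses is therefore congruent to $\frac pnD_0\Phi(v_n^n)$. Now $I_n/I_n^2$ is free over $BP_*/I_n$ on $p,v_1,\dots,v_{n-1}$. Taking the coefficient of $p$, we obtain
\[
r(\an_t)=f(t)\big((t+1)\ell+X\big)
\]
with $X$ independent of $t$.

By Theorem \ref{prod}(2), $X=\lambda\ell+\mu\ze\ka$. Take $t=2p-1$. Proposition \ref{zero} and its proof give $h_0X=0$ and $h_0\ka=0$. Since $h_0\ell\ne0$, we have $\lambda=0$. For the same $t$, Lemma \ref{center}(1) gives $\iota X=n\ka$, while \eqref{iota} gives $\iota(\ze\ka)=-n\ka$. As $\ka\ne0$, we conclude that $\mu=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Modulo $I_3$, the classes $\al_1$, $\be_1'$, $\be_2$, $\be_{p^j/p^j}$ reduce to $h_0$, $h_1$, $2k_0$, $-b_j$ (see \cite[\S3]{ks}). Theorem \ref{formula} and $h_0\ka=0$ give
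\[
r(\al_1\an_t)=f(t)(t+1)h_0\ell.
\]
The product $\Pi$ is divisible by $b_0^{n-2}$, and by $b_2b_0^{n-2}$ if $n\ne4$. So when $p\nmid t+1$, all the listed products have nonzero image by Theorem \ref{prod}(1) and (4). When $p\mid t+1$, the image of $\be_1^{n-2}\an_t$ is $\pm f(t)b_0^{n-2}\ze\ka$, which is nonzero by Theorem \ref{prod}(1). By Theorem \ref{prod}(3), we also have
\begin{equation}\label{br}
r\de_0(\be_1'\ta_t)=-f(t)\big(b_0\ka+(t+1)h_1\ell-h_1\ze\ka\big)\ne0.
\end{equation}

Under $(V_n)$, the Geometric Boundary Theorem \cite[2.3.4]{r} realizes $\ta_t$ in $\pi_*(V(0))$, and $\an_t$ as its projection to the top cell. In particular $p\an_t=0$. The projection of $\be_1'\ta_t\in\pi_*(V(0))$ lies, up to sign, in $\langle\be_1,p,\an_t\rangle$, and is detected by $\de_0(\be_1'\ta_t)$. All our classes have filtration at most $3n-1<2p-1$, so by sparseness no differential hits them.

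It remains to consider the indeterminacy $\be_1\pi_{|\an_t|+1}(S)+\pi_{pq-1}(S)\an_t$. By Theorem \ref{prod}(2), the first summand changes \eqref{br} only by multiples of $b_0\ka$. The second does not change it, because the generator $d(v_1^p)/p^2$ of $E_2^{1,pq}(S)$ vanishes modulo $I_2$. So the coefficient of $h_1\ze\ka$ is nonzero for every element of the bracket.
\end{proof}

\section{Products with $\ga_t$ for $t\equiv0,1$ modulo $p$}

In this section $n=3$, $\m=(v_1,v_2)$, and we write $\tg_t$ for $\ta_t$. We shall detect $\tg_th_0$ modulo $\m^p$ instead of modulo $\m$.

Let $E_*$ be the coefficient ring of Morava $E$-theory over $\F_{p^3}$, with $v_i\mapsto0$ for $i>3$, and put $\E=E_*/p$. The reduced norm splits the Morava stabilizer group as $G\times(1+p\Z_p)$. Write $\bH^*M$ for the continuous cohomology $H^*(G;M)$. The cobar complex maps to the cochains of $G$, and we use the same notation for a cochain and its image. By Morava's change of rings and the K\"unneth formula,
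\[
\bH^*(\E/\m)\cong\F_{p^3}[v_3^{\pm1}]\ox H^*S(3)/(\ze).
\]
The classes $g_i,k_i,b_i$ $(i\in\Z/3)$ form a basis of $H^*S(3)/(\ze)$ in dimension two \cite[6.3.14]{r}. Powers of $v_3$ are sometimes omitted, being determined by the degree.

Put $\sigma=v_3^{-1}dv_3$ and $\tau=t_2-t_1^{p+1}$. We use the following formulas in the cochains with values in $\E$ (see \cite[\S4.3]{r}); the last one expresses $\eta_R(v_4)=0$.
\begin{equation}\label{str}
\begin{gathered}
dv_2\equiv v_1t_1^p,\qquad dv_3\equiv v_2t_1^{p^2}+v_1t_2^p\mod\m^p,\\
dv_3\equiv v_2t_1^{p^2}-v_2^pt_1\mod(v_1),\qquad d\tau\equiv t_1^p\ox t_1\mod\m,\\
v_3t_1^{p^3}\equiv v_3^pt_1-v_2t_2^{p^2}\mod(v_1,v_2^2).
\end{gathered}
\end{equation}
They imply
\begin{equation}\label{g1}
dv_3\ox t_1^p-d(v_2\tau^p)\equiv v_1(t_2^p\ox t_1^p-t_1^p\ox\tau^p)\mod\m^2.
\end{equation}
The cocycle in parentheses represents $-2g_1$, as its symbol shows.

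\begin{lemma}\label{image}
The image of $\tg_th_0$ in $\bH^3(\E/\m^p)$ is $-s\,v_1^{p-1}h_2k_2$ if $t=sp$, and is $-2s\,v_1^{p-1}g_2h_0$ if $t=sp+1$.
\end{lemma}

\begin{proof}
The image is obtained from $y=(d(v_3^t)/v_2)\ox t_1$ by the connecting map of
\[
0\to\E/\m^p\xrightarrow{v_1}\E/\m^{p+1}\to\E/(v_1,v_2^{p+1})\to0.
\]
Let $t=sp$. By \eqref{str}, in the last module we have
\[
y=s\big(v_2^{p-1}v_3^{sp-1}t_1-v_2^pv_3^{sp-p-1}t_2^{p^2}\big)\ox t_1.
\]
Adding $d(\frac s2v_2^{p-1}v_3^{sp-1}t_1^2)$ turns this into $-s\,v_2^pk_2$. The claim follows from $d(v_2^p)\equiv v_1^pt_1^{p^2}\bmod\m^{p+1}$.

Let $t=sp+1$, and put $\theta=v_3^{sp}t_1^{p^2}-s\,v_2^pv_3^{sp-p}\tau^{p^2}$. Now \eqref{str} gives
\[
y=\big(\theta+(s-1)v_2^{p-1}v_3^{sp}t_1\big)\ox t_1.
\]
This differs from $\theta\ox t_1$ by a multiple of $d(v_2^{p-1}v_3^{sp}t_1^2)$. The $p$-th power of \eqref{g1} shows that, modulo $\m^{p+1}$, the cochain $d\theta$ is $v_1^p$ times a representative of $-2s\,g_2$.
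\end{proof}

Put $m=t-1$ and $e=p^2+p+1$. The class $\tg_th_0$ has degree $wq$ with
\[
w=p^2+me,
\]
and the next two lemmas concern this degree only.

Order the monomials $v_1^av_2^j$ first by $a+j$ and then by $a$. The ideal generated by the monomials from a given one onward is invariant. These ideals give a spectral sequence for each of $\E/\m^N$ and $\gr^N=\m^N/\m^{N+1}$, with initial term spanned by elements $v_1^av_2^jy$ for $y\in\bH^*(\E/\m)$. The first differential goes to the next monomial, and \eqref{str} gives
\begin{equation}\label{d1}
d_1(v_1^av_2^jy)=j\,v_1^{a+1}v_2^{j-1}h_1y\quad(j>0),\qquad d_1(v_3^mb_1)=m\,v_2v_3^{m-1}h_2b_1.
\end{equation}

The degrees of $g_i$, $k_i$, $b_i$ are $p^i(p+2)q$, $p^i(2p+1)q$, $p^{i+1}q$. The element $v_1^av_2^jy$ occurs in degree $wq$ only if $a+j(p+1)+|y|/q\equiv p^2\bmod e$. If $a+j\le p$, then $a\le p$ and $a+j(p+1)<e$, so each $y$ allows at most one pair $(a,j)$. The complete list in cohomological dimension two, for $a+j\le p$, is
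\begin{equation}\label{list}
b_1,\quad v_1k_1,\quad v_2^{p-2}g_0,\quad v_2^{p-1}b_2,\quad v_1^2v_2^{p-3}k_0;\qquad v_1^2v_2^{p-2}b_0,\quad v_1^pg_2.
\end{equation}
(For $g_1$ and $k_2$ the pairs would be $(3,p-2)$ and $(p,p-1)$, which are out of range.) The first five elements belong to $\E/\m^p$, and the last two to $\gr^p$.

Let $\Lambda=\sum_{0<i<p}(-1)^{i-1}\sigma^i/i$ be the truncated logarithm of $1+\sigma$. Since $\Delta(1+\sigma)=(1+\sigma)\ox(1+\sigma)$, we have
\begin{equation}\label{log}
d\Lambda\equiv b(\sigma)\mod\m^{p+1}.
\end{equation}
In particular, $\Lambda$ is a cocycle modulo $\m^p$.

\begin{lemma}\label{inj}
Multiplication by $v_1^{p-1}$ maps $\bH^3(\E/\m)$ injectively to $\bH^3(\E/\m^p)$. If $p\mid m$, then $\bH^2(\E/\m^p)$ is spanned by $v_3^mb_1$ and $v_3^m\Lambda h_2$.
\end{lemma}

\begin{proof}
We show that none of the first five elements of \eqref{list} has a nonzero differential ending at the monomial $v_1^{p-1}$.

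By \eqref{d1} and Lemma \ref{S3}, the elements $v_2^{p-2}g_0$ and $v_2^{p-1}b_2$ support nonzero first differentials, which end at other monomials. So does $v_3^mb_1$ if $p\nmid m$. If $p\mid m$, it is a cocycle.

In $\gr^j$, the coboundary $d(v_2^jt_1-j\,v_1v_2^{j-1}\tau)$ has leading term
\[
-j(j-1)\,v_1^2v_2^{j-2}\big(t_1^p\ox\tau-\tfrac12t_1^{2p}\ox t_1\big),
\]
which represents $j(j-1)v_1^2v_2^{j-2}k_0$. Taking $j=p-1$, we see that $v_1^2v_2^{p-3}k_0$ is hit by a differential.

Finally, consider the cocycle $m^{-1}d(v_3^m)\ox t_1^{p^2}$ if $p\nmid m$, and the cocycle $v_3^m\Lambda\ox t_1^{p^2}$ if $p\mid m$. Each is congruent to $v_3^m\sigma\ox t_1^{p^2}$ modulo $\m^2$. After adding $d(\frac12v_2v_3^{m-1}t_1^{2p^2})$, its leading term is $v_1k_1$. So $v_1k_1$ is a permanent cycle, and both assertions follow.
\end{proof}

\begin{lemma}\label{bock}
Let $m=sp$ with $p\nmid s$. For every $u\in H^{2,wq}(BP_*/p)$, the image of $\bar\de_0u$ in $\bH^3(\E/\m^p)$ is zero.
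\end{lemma}

\begin{proof}
Let $T\subset\gr^p$ be the submodule generated by $v_1^p$. By \eqref{d1} and Lemma \ref{S3}, the element $v_1^2v_2^{p-2}b_0$ supports a nonzero first differential. Hence \eqref{list} gives
\begin{equation}\label{T}
\bH^2(\gr^p/T)=0.
\end{equation}

We claim that the connecting map $\bH^2(\E/\m^p)\to\bH^3(\gr^p)$ is injective. By \eqref{log}, it sends the two generators of Lemma \ref{inj} to $s\,v_3^m\sigma^pb_1$ and $v_3^mb(\sigma)h_2$. We compare these using the Steenrod operation $\be P^0$, in the following form.

For a cosimplicial commutative $\F_p$-algebra $R$, let $-\vartheta$ be the connecting map of the Witt vector sequence $0\to R\xrightarrow{V}W_2(R)\to R\to0$, and let $\phi$ be the $p$-th power map. Using Teichm\"uller lifts, one sees that $\vartheta$ vanishes on $H^0$ and sends a $1$-cocycle $x$ to $b(x)$. The identity $V(a)\tilde y=V(a\phi(y))$, for a lift $\tilde y$ of $y$, gives
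\[
\vartheta(xy)=\vartheta(x)\phi(y)+(-1)^{\dim x}\phi(x)\vartheta(y).
\]
Take for $R$ the cochains of $G$ with values in $\bigoplus_N\gr^N$. There $v_1$ and $v_3$ are invariant, and \eqref{g1} says $\sigma h_1=-2v_1v_3^{-1}g_1$. Applying $\vartheta$, we obtain
\begin{equation}\label{rel}
b(\sigma)h_2-\sigma^pb_1=-2v_1^pv_3^{-p}\vartheta(g_1).
\end{equation}
Applying $\vartheta$ to $h_0g_1=0$ gives $h_1\vartheta(g_1)=b_0g_2$, so $\vartheta(g_1)\ne0$ in $\bH^3(\E/\m)$ by Lemma \ref{S3}. By \eqref{T}, the map $\bH^3T\to\bH^3(\gr^p)$ is injective. Thus $v_3^m$ times the class \eqref{rel} is nonzero, and it vanishes modulo $v_1$. On the other hand, $v_3^m\sigma^pb_1$ reduces modulo $v_1$ to $v_2^ph_0b_1$, which is nonzero by Lemma \ref{S3}. The image of the connecting map therefore has dimension two, and the claim follows.

By the claim and \eqref{T}, the image of $u$ in $\bH^2(\E/\m^{p+1})$ comes from $\bH^2T$. The image of $\bar\de_0u$ is obtained from it by the connecting map of
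\[
0\to\E/\m^p\xrightarrow{p}E_*/\big((p^2)+I_3^{p+1}\big)\to\E/\m^{p+1}\to0.
\]
In the middle term, $v_1^p$ is invariant and is annihilated by $I_3$. So the sequence splits equivariantly over $T$, and the connecting map vanishes on classes from $\bH^2T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
As in the proof of Theorem \ref{main}, it suffices to work in the $E_2$-term.

(a) By Theorem \ref{main}, we may assume that $t=sp$ or $t=sp+1$ with $p\nmid s$. Put $y=\tg_th_0$, so that $\de_0y=\ga_t\al_1$. The classes $h_2k_2$ and $h_0g_2$ are translates of $h_0k_0$ and $h_1g_0$. By Lemmas \ref{S3}, \ref{image} and \ref{inj}, the image of $y$ in $\bH^3(\E/\m^p)$ is therefore nonzero. By \eqref{iota}, $\iota y=-v_1\tg_t=0$.

If $t=sp$, then $w\equiv-1\bmod p$, and Lemma \ref{center}(1) gives $\de_0y\ne0$. If $t=sp+1$, then $p$ divides $w=p^2+spe$ exactly once. By Lemma \ref{bock}, $y$ is not in the image of $\bar\de_0$, so Lemma \ref{center}(2) gives $\de_0y\ne0$.

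(b) The class $\be_1'\tg_t$ is annihilated by $\iota$ and has degree $(te-2)q$, where $te-2\equiv-1\bmod p$. By Lemma \ref{center}(1), it suffices to show that it is nonzero modulo $v_1$.

Put $N=BP_*/(p,v_1,v_2^\infty)$, and let $\de\colon H^*N\to H^{*+1}(BP_*/I_2)$ be the connecting map. It anticommutes with the $v_1$-Bockstein $\bar\de_1$, so the reduction of $\be_1'\tg_t$ is $\pm\de\bar\de_1(v_3^th_1/v_2)$. In $\Omega^2N$, the class $\bar\de_1(v_3^th_1/v_2)$ is represented by
\[
\big(t\,v_3^{t-1}\tau^p/v_2-v_3^tt_1^p/v_2^2\big)\ox t_1^p.
\]
Subtracting $d(v_3^tt_1^{2p}/2v_2^2)$ leaves $t\,v_3^{t-1}(\tau^p\ox t_1^p-\frac12t_1^{p^2}\ox t_1^{2p})/v_2$. In $H^2(v_3^{-1}N)$ this represents $-v_3^{sp}g_1/v_2$. It is enough to show that the latter does not come from $H^2(v_2^{-1}BP_*/I_2)$.

We use the computation of K.~and M.~Shimomura \cite[\S3.1 of the arXiv version]{ss}. The kernel of the map $H^2(v_3^{-1}BP_*/I_3)\to H^2(v_3^{-1}N)$, $y\mapsto y/v_2$, is spanned by certain elements $v_3^ky$ with $y\in\{g_i,k_i,b_i,\ze h_i\}$. None of $g_0,k_0,b_0,b_1$ occurs with $k=0$, and $v_3^{sp}g_1$ occurs only if $s\equiv-2,-1,0$ or $1\bmod p$.

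It follows that the elements $y/v_2^j$, for $y\in\{g_0,k_0,b_0,b_1\}\subset H^2(BP_*/I_2)$ and $j\ge1$, together with $v_3^{sp}g_1/v_2$, are linearly independent. Indeed, multiplication by a power of $v_2$ reduces any relation to one with $j=1$. Now $H^2(v_2^{-1}BP_*/I_2)$ has rank four over $\F_p[v_2^{\pm1}]$ by \cite[6.3.22]{r}, so these four classes $y$ form a basis of it. Its image is spanned by the $y/v_2^j$, and hence does not contain $v_3^{sp}g_1/v_2$.
\end{proof}

\section{Remarks}

\subsection{A longer product in the $E_2$-term}
Theorems \ref{prod}(1) and \ref{formula} give more than was used above. If $p\nmid(t+1)f(t)$, then
\[
\al_1\,\be_{p^{n-1}/p^{n-1}}^{\,n-2}\prod_{j=0}^{n-3}\be_{p^j/p^j}^{\,n-2-j}\cdot\an_t\ne0\quad\text{in }E_2^{n^2-1}(S).
\]
Theorem \ref{formula} also shows that $r(\an_t)\ne0$ exactly when $p\nmid f(t)$, and that $r(\al_1\an_t)\ne0$ exactly when $p\nmid(t+1)f(t)$.

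\subsection{The remaining values of $t$}
Theorem \ref{three}(a) omits the residue classes $0$, $1$ and $sp-1$ modulo $p^2$. By Proposition \ref{zero}, the class $0$ and each class $sp-1$ with $p\nmid s$ contain indices with $\al_1\ga_t=0$ in $E_2^4(S)$. So does the class $1$, since $\ga_1$ is a multiple of $\al_1$. Thus Theorem \ref{three}(a) gives every residue class modulo $p^2$ on which $\al_1\ga_t$ is always nonzero in the $E_2$-term, with the one possible exception of $-1$.

We have not determined $\al_1\ga_t$ for general $t\equiv0,\pm1\bmod p^2$. For $\be_1\ga_t$, $\be_2\ga_t$ and $\xi\be_1\ga_t$ we obtain no values of $t$ beyond those of \cite{ks}. We also do not know whether the products in Proposition \ref{zero} vanish in $\pi_*(S)$ or are detected in higher filtration.

\end{document}
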